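\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\CC{\mathfrak{C}}
\def\cc{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\nn{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\sL{\mathfrak{sl}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\tr{\mathrm{tr}}
\def\ord{\mathrm{ord}}
\def\inv{\mathrm{inv}}
\def\hgt{\mathrm{ht}}
\def\II{\mathrm{Id}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Fr{\mathrm{Fr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Slopes and homotheties]{Slopes and homotheties of abelian varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

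\begin{document}

\begin{abstract}
Zarhin showed that, in odd characteristic, the $\ell$-adic Lie algebra of an ordinary abelian variety that satisfies a parity condition contains no homotheties. We give a necessary and sufficient condition, valid for all abelian varieties over all finitely generated fields of characteristic $p$: homotheties are present exactly when the mean slope is $1/2$ at every $p$-adic place of the center of the endomorphism algebra. We then determine all endomorphism algebras, dimensions and Newton polygons of absolutely simple abelian varieties that have no homotheties and are not of CM-type. Finally, we show that such varieties exist over every global field of characteristic $p$, including $\F_p(t)$, in every sufficiently large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $K$ a field that is finitely generated over $\F_p$, and $X$ an abelian variety of positive dimension over $K$. We denote by $\End^0(X)$ the endomorphism algebra of $X$ over an algebraic closure $K_a$, and by $\CC(X)$ its center. Being a product of totally real fields and CM-fields, $\CC(X)$ carries a complex conjugation $x\mapsto\bar x$. Subalgebras will always contain the identity. For a subfield $E\subset\End^0(X)$ we put
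$$r(X,E)=\frac{2\dim(X)}{[E:\Q]}.$$

For a prime $\ell\ne p$, let $V_\ell(X)$ be the rational Tate module, $G_{\ell,X}$ the image of the absolute Galois group $\Gal(K)$ in $\Aut(V_\ell(X))$, and $\g_{\ell,X}$ the Lie algebra of $G_{\ell,X}$. We write $B_\ell=B\otimes\Q_\ell$ for a $\Q$-algebra $B$. By theorems of Tate, Zarhin and Mori (see \cite{TateInv} and \cite[Th. 1.2]{ZarhinF}), $V_\ell(X)$ is a semisimple $\g_{\ell,X}$-module and
\begin{equation}\label{tate}
\End_{\g_{\ell,X}}(V_\ell(X))=\End^0(X)_\ell .
\end{equation}
Hence $\g_{\ell,X}=\g^{ss}\oplus\cc$, where $\g^{ss}$ is semisimple and the center $\cc$ lies in $\CC(X)_\ell$. We say that $X$ {\sl has homotheties} if $\II\in\g_{\ell,X}$. Otherwise $G_{\ell,X}$ contains only finitely many scalars.

By a {\sl Newton polygon} we mean a finite multiset $\xi$ of rational numbers in $[0,1]$, its slopes, such that each slope times its multiplicity is an integer. Its height $\hgt(\xi)$ is its cardinality, and $\mu(\xi)$ is the mean of its slopes. The dual polygon $\xi^\vee$ is obtained by replacing each slope $\lambda$ by $1-\lambda$, and the sum of polygons is their union. We call $\xi$ {\sl isoclinic} if all its slopes are equal, and {\sl simple} if, moreover, $\hgt(\xi)$ is the denominator of this slope. The polygon of a $p$-divisible group is normalized so that its mean slope is the dimension divided by the height.

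If $E\subset\End^0(X)$ is a product of number fields, then $E\otimes\Q_p=\prod_{v\mid p}E_v$. Accordingly, the $p$-divisible group of $X$ is isogenous over $K_a$ to a product $\prod_{v\mid p}X_v$. We write $\xi_v(X)$ for the Newton polygon of $X_v$ and $\mu_v(X)$ for its mean slope. When $E$ is a field, $X_v$ has height $r(X,E)[E_v:\Q_p]$, and all multiplicities in $\xi_v(X)$ are divisible by $[E_v:\Q_p]$. When $E=\CC(X)$, any polarization shows that $\xi_{\bar v}(X)=\xi_v(X)^\vee$.

Over number fields every abelian variety has homotheties, by Bogomolov's theorem \cite{Bogomolov}. In characteristic $p$ this remains true when $\CC(X)$ is a product of totally real fields \cite{ZarhinT,ZarhinF}. In the opposite direction, Zarhin proved the following \cite[Th. 1.4 and 1.5]{Zarhin}.

\begin{thm}[Zarhin]\label{Z}
Suppose that $p>2$.
\begin{itemize}
\item[(I)] If $K$ is global, $X$ is ordinary and $r(X,E)$ is odd for some subfield $E\subset\End^0(X)$, then $X$ has no homotheties.
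\item[(II)] If $p$ splits in an imaginary quadratic field $E$ and $g>1$ is odd, then over some global field of characteristic $p$ there is an ordinary $g$-dimensional abelian variety without homotheties whose endomorphism algebra is $E$.
\end{itemize}
\end{thm}

Recently Baril Boudreau and Petersen \cite{BP1} proved that having homotheties does not depend on $\ell$ and is equivalent to the algebraicity of $\g_{\ell,X}$. Taking this property as a hypothesis, they obtained bounds for the Galois image that are uniform in $\ell$. In \cite{BP2} they construct, without this hypothesis and for large $\ell$, central elements of $G_{\ell,X}$ whose eigenvalues lie in a fixed finite set of Weil numbers.

Our purpose is to decide exactly which abelian varieties have homotheties and to classify those that do not. There are three main statements. The first replaces Theorem \ref{Z}(I) by a criterion.

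\begin{thm}\label{crit}
Let $X$ be an abelian variety of positive dimension over a finitely generated field of characteristic $p$.
\begin{itemize}
\item[(i)] There are a power $q>1$ of $p$ and an integral element $\pi\in\CC(X)$ with
$$\pi\bar\pi=q,\qquad \ord_v(\pi)=\mu_v(X)\,\ord_v(q)\quad\text{for all } v\mid p,$$
such that for every $\ell\neq p$ the center of $\g_{\ell,X}$ is the line spanned by the $\ell$-adic logarithm $\log\pi\in\CC(X)_\ell$.
\item[(ii)] $X$ has homotheties if and only if $\mu_v(X)=1/2$ for every $p$-adic place $v$ of $\CC(X)$.
\end{itemize}
\end{thm}

\begin{cor}\label{odd}
If all slopes of $X$ have odd denominators and $r(X,E)$ is odd for some subfield $E\subset\End^0(X)$, then $X$ has no homotheties.
\end{cor}

Suppose that $X$ is absolutely simple and has no homotheties. Then $D=\End^0(X)$ is a central division algebra, of dimension $d^2$ say, over a CM-field $E$, and $n=r(X,E)/d$ is an integer. We have $n=1$ exactly when $X$ is of CM-type, that is, isogenous over $K_a$ to an abelian variety over a finite field \cite{TateInv,Oort}. Honda--Tate theory \cite{T} describes this case. Our second statement describes all the others.

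\begin{thm}\label{class}
Let $E$ be a CM-field, $D$ a central division $E$-algebra of dimension $d^2$, and $n\ge2$ an integer. For each place $v\mid p$ of $E$, let $\xi_v$ be a Newton polygon of height $nd[E_v:\Q_p]$. An abelian variety $X$ without homotheties such that
$$\End^0(X)=D,\qquad \xi_v(X)=\xi_v\quad\text{for all }v\mid p$$
exists over some finitely generated field of characteristic $p$ if and only if the following conditions hold.
\begin{itemize}
\item[(i)] For each finite place $v$ of $E$ we have $\inv_v(D)+\inv_{\bar v}(D)=0$. Moreover, $\inv_v(D)=0$ if $v=\bar v$, and $n\cdot\inv_v(D)=0$ if $v\nmid p$.
\item[(ii)] For each $v\mid p$ we have $\xi_{\bar v}=\xi_v^\vee$. The multiplicity of each slope $\lambda$ in $\xi_v$ is $n_{v,\lambda}\,d\,[E_v:\Q_p]$, where $n_{v,\lambda}$ is an integer such that
$$n_{v,\lambda}\bigl(\inv_v(D)-[E_v:\Q_p]\lambda\bigr)=0\quad\text{in }\Q/\Z.$$
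\item[(iii)] At least one $\xi_v$ is not isoclinic.
\item[(iv)] At least one $\xi_v$ has mean slope different from $1/2$.
\end{itemize}
If they hold, then $X$ and all its endomorphisms may be taken to be defined over a global field, with $\g^{ss}$ as large as $D$ permits:
$$\g^{ss}\otimes\bar\Q_\ell\cong\sL_n^{\oplus[E:\Q]/2}\quad\text{for every }\ell\ne p.$$
\end{thm}

The following consequences are explicit, and the first of them contains Theorem \ref{Z}(II).

\begin{cor}\label{list}
Consider the absolutely simple abelian varieties over global fields of characteristic $p$ that have no homotheties and are not of CM-type.
\begin{itemize}
\item[(i)] An imaginary quadratic field $E$ is the endomorphism algebra of such a variety of dimension $g$ if and only if $p$ splits in $E$ and $g\ge3$. The variety may then be chosen ordinary.
\item[(ii)] Let $\xi$ be a self-dual Newton polygon in which the multiplicity of $1/2$ is divisible by $4$. Then $\xi$ is the polygon of such a variety except in exactly three cases: all slopes equal $1/2$; $\xi=\rho+\rho^\vee$ with $\rho$ simple; $\xi=2\rho+2\rho^\vee$ with $\rho$ simple of odd height.
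\item[(iii)] Let $0\le f\le g$. There is such a variety of dimension $g$ and $p$-rank $f$ except in exactly three cases: $g\le2$; $f=0$ and $g\le4$; $f=g-1$ and $g$ is a prime or a power of $2$.
\end{itemize}
\end{cor}

For the remaining Newton polygons, Proposition \ref{poly} gives a finite test.

In Theorems \ref{Z}(II) and \ref{class} the ground field is produced by the construction, and it has to depend on the data (Remark \ref{finite}). Our third statement allows one to fix it in advance.

\begin{thm}\label{every}
Let $m$ be a prime such that $m=7$ or $m\equiv11\pmod{24}$, and suppose that $p$ splits in $\Q(\sqrt{-m})$. Then for every global field $K$ of characteristic $p$ and every $g\ge4m^2$ there is a $g$-dimensional abelian variety $X$ over $K$ without homotheties such that $\End^0(X)=\Q(\sqrt{-m})$. In particular, $X$ is absolutely simple and is not of CM-type.
\end{thm}

\begin{rem}
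Every $p$ admits such an $m$. For $p=2$ take $m=7$, and for odd $p$ take a prime $m\equiv11\pmod{24}$ with $m\equiv-1\pmod p$. If $p\equiv1\pmod3$, then all dimensions $g\ge3$ occur over every $K$, with $\End^0(X)=\Q(\sqrt{-3})$ (Example \ref{cubic}). For other $p$ we do not determine which small dimensions occur over $\F_p(t)$, and we do not claim that the varieties in Theorem \ref{every} are ordinary.
\end{rem}

Theorem \ref{crit} and Corollary \ref{odd} are proved in Section \ref{DS}, by refining the determinant argument of \cite{Zarhin}. Theorem \ref{class} is proved in Section \ref{CM} and Corollary \ref{list} in Section \ref{NP}. Theorem \ref{Z}(II) rests on the degenerating abelian varieties of Oort and van der Put \cite{OP}, which have positive $p$-rank. We deform an abelian variety over a finite field instead. Tafazolian \cite{Taf} also combines Honda--Tate theory with explicit deformations, in order to realize all ratios $2\dim(X)/\dim_\Q\End^0(X)$; those deformations change the Newton polygon, while ours preserve it. For fourfolds, the relation between Newton polygons and endomorphism algebras is studied by Broe and Jiang \cite[Sect. 5]{BJ}. Theorem \ref{every} is proved in Section \ref{MC}.

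\section{Determinants and slopes}\label{DS}

We normalize $p$-adic valuations by $\ord_v(p)=1$. We use Kronecker's theorem in the following form: two units of a product of number fields that have the same absolute value at every place differ by a root of unity. The next lemma is well known.

\begin{lem}\label{det}
Let $A$ be an abelian variety over $\F_q$ with Frobenius endomorphism $\Fr$. Let $E\subset\End^0(A)$ be a totally real field or a CM-field whose action is defined over $\F_q$, and put $r=r(A,E)$. Then $b=\det_{E_\ell}(\Fr\mid V_\ell(A))$ is an algebraic integer of $E$, independent of $\ell$, and
$$b\bar b=q^r,\qquad \ord_v(b)=r\,\mu_v(A)\,\ord_v(q)\quad\text{for all }v\mid p.$$
\end{lem}

\begin{proof}
The algebra $E[\Fr]$ is a product of number fields $L_j$. Let $A_j$ be the corresponding isogeny factors of $A$, let $\alpha_j\in L_j$ be the components of $\Fr$, and put $r_j=r(A_j,L_j)$. Since $V_\ell(A_j)$ is free of rank $r_j$ over $(L_j)_\ell$,
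$$b=\prod_j \mathrm{N}_{L_j/E}(\alpha_j)^{r_j},\qquad \sum_j r_j[L_j:E]=r.$$
Weil's theorem gives $b\bar b=q^r$. For a place $w\mid p$ of $L_j$, the group $(A_j)_w$ has height $r_j[L_{j,w}:\Q_p]$ and is isoclinic of slope $\ord_w(\alpha_j)/\ord_w(q)$. Therefore
$$\frac{\ord_v(b)}{\ord_v(q)}=\sum_j\sum_{w\mid v}r_j[L_{j,w}:E_v]\frac{\ord_w(\alpha_j)}{\ord_w(q)}
=\frac{\dim(A_v)}{[E_v:\Q_p]}=r\,\mu_v(A).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
After a finite extension of $K$ and an isogeny, all endomorphisms of $X$ are defined over $K$ and the maximal order of $\CC(X)$ acts on $X$. Extend $X$ and its endomorphisms to an abelian scheme over a normal integral scheme $S$ of finite type over $\F_p$ with function field $K$. The heights and dimensions of the groups $X_v$, and hence the numbers $\mu_v$, are the same in all fibers. For a closed point $s\in S$, let $p^{\deg s}$ be the order of its residue field and $F_s\in G_{\ell,X}$ a Frobenius element. By Chebotarev's theorem, the conjugates of the $F_s$ are dense in $G_{\ell,X}$.

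Write $\CC(X)=\prod E_i$ and accordingly $X=\prod X_i$. Put $r_i=r(X_i,E_i)$ and $R=\prod r_i$. On the group of $\CC(X)_\ell$-linear automorphisms of $V_\ell(X)$ consider the character
$$\delta(u)=\Bigl({\det}_{(E_i)_\ell}\bigl(u\mid V_\ell(X_i)\bigr)^{R/r_i}\Bigr)_i\in\CC(X)_\ell^* .$$
Its tangent map kills $\g^{ss}$ and is multiplication by $R$ on $\CC(X)_\ell$. Thus the Lie algebra of $\delta(G_{\ell,X})$ is $\cc$.

By Lemma \ref{det}, $b_s=\delta(F_s)$ is an integral element of $\CC(X)$, independent of $\ell$, with
$$b_s\bar b_s=p^{R\deg s},\qquad \ord_v(b_s)=\mu_v(X)\,R\deg s .$$
Fix a closed point $s_0$, and put $\pi=b_{s_0}$ and $q=p^{R\deg s_0}$. By Kronecker's theorem, $b_s^{\deg s_0}\pi^{-\deg s}$ is a root of unity in $\CC(X)$. So there is an integer $a>0$ such that $b_s^a\in\pi^{\Z}$ for all $s$. If $\Pi$ is the closure of $\pi^\Z$ in $\CC(X)_\ell^*$, then density gives
$$\delta(G_{\ell,X})^a\subset\Pi\subset\delta(G_{\ell,X}).$$
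Consequently $\cc=\Q_\ell\log\pi$. This is a line, since $\log\pi+\log\bar\pi=\log q\neq0$. This proves (i).

It follows that $X$ has homotheties if and only if $\log\pi\in\Q_\ell\II$. Conjugation fixes $\Q_\ell\II$, so this is equivalent to $2\log\pi=\log q$, that is, to $\pi^2/q$ being a root of unity. By Kronecker's theorem, this happens exactly when all $\mu_v(X)$ equal $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
The simple factors of $\End^0(X)\otimes\Q_p$ are indexed by the $p$-adic places $v$ of $\CC(X)$. The primitive idempotents of the factor at $v$ are conjugate, so they cut out isogenous $p$-divisible groups, necessarily of mean slope $\mu_v(X)$. If $X$ has homotheties, then every nonzero idempotent of $\End^0(X)\otimes\Q_p$ therefore cuts out a group of mean slope $1/2$. In particular, $\mu_w(X)=1/2$ for each place $w\mid p$ of $E$. But $\mu_w(X)$ is the mean of $r(X,E)$ slopes of $X$, so its denominator is odd.
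\end{proof}

\begin{rem}\label{finite}
Let $K$ be a global field with constant field $\F_q$, where $q=p^i$. Suppose that $X$ has dimension $g$, has no homotheties, and $E=\End^0(X)$ is imaginary quadratic. Then $p\O_E=\p\bar\p$ with $\p\ne\bar\p$, and $X_\p$, $X_{\bar\p}$ have different dimensions, say $a>b$. Hence $\Gal(K)$ acts trivially on $E$. The degrees over $\F_q$ of the places of good reduction have greatest common divisor $1$, so Lemma \ref{det} shows that $\p^{i(a-b)}$ is principal. A generator is a nonreal integer of norm at most $q^g$, and therefore $|\mathrm{disc}(E)|\le4q^g$. Thus only finitely many such $E$ occur for given $K$ and $g$.
\end{rem}

\section{Abelian varieties and CM-fields}\label{CM}

\begin{proof}[Proof of Theorem \ref{class}: necessity]
Let $X$ be as in the theorem, so that $r(X,E)=nd$. The first two conditions in (i) are Albert's necessary and sufficient conditions for $D$ to admit a positive involution \cite[Sect. 21]{Mumford}. If $v\nmid p$, then the Tate module gives an embedding of $D_v=D\otimes_EE_v$ into $\mathrm{M}_{nd}(E_v)$. Its centralizer is a central simple algebra of degree $n$ and invariant $-\inv_v(D)$. This proves (i).

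Let $v\mid p$, and let $h$ be the height of the part of $X_v$ of slope $\lambda$. The endomorphism algebra of this part over $K_a$ is central simple over $\Q_p$, of degree $h$ and invariant $\lambda$. It contains $D_v$, whose centralizer is central simple over $E_v$, of degree $h/(d[E_v:\Q_p])$ and invariant $[E_v:\Q_p]\lambda-\inv_v(D)$. This proves (ii). Condition (iv) follows from Theorem \ref{crit}.

Suppose that (iii) fails. We keep the notation of the proof of Theorem \ref{crit}, and shrink $S$ so that the polygons $\xi_v$ are the same in all fibers \cite[Sect. 2.3]{KatzS}. Let $\Fr_s$ be the Frobenius endomorphism of the fiber at $s$. The elements $\Fr_s^{R\deg s_0}$ and $\pi^{\deg s}$ of $E[\Fr_s]$ have the same absolute value at every place. They differ by a root of unity, whose order is bounded because $\dim_\Q E[\Fr_s]\le2\dim(X)$. By density, a fixed power of every element of $G_{\ell,X}$ lies in $E_\ell$. Hence $\g_{\ell,X}\subset E_\ell$, and \eqref{tate} gives $D_\ell=\End_{E_\ell}(V_\ell(X))$. This means that $n=1$, a contradiction.
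\end{proof}

For the rest of this section we assume (i)--(iv). We first construct an abelian variety over a finite field whose endomorphism algebra contains $D$ as a maximal subalgebra. As in the work of Lenstra and Oort \cite{LO}, its Weil number is obtained by approximation.

\begin{lem}\label{weil}
There are a CM-field $L\supset E$ with $[L:E]=n$, a power $q>1$ of $p$ and an algebraic integer $\alpha\in L$ with $\alpha\bar\alpha=q$ that have the following properties. For $w\mid p$ put $\lambda_w=\ord_w(\alpha)/\ord_w(q)$.
\begin{itemize}
\item[(a)] The sum of $[L_w:E_v]$ over the places $w\mid v$ with $\lambda_w=\lambda$ is $n_{v,\lambda}$.
\item[(b)] The invariant of $D\otimes_EL$ at $w$ is $[L_w:\Q_p]\lambda_w$ if $w\mid p$, and $0$ otherwise.
\item[(c)] If $\iota\ne\iota'$ are embeddings $L\to\bar\Q$ that agree on $E$, then some automorphism of $\bar\Q$ permutes the embeddings of $L$ as $(\iota\ \iota')(\bar\iota\ \bar\iota')$. In particular, there is no field strictly between $E$ and $L$.
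\end{itemize}
\end{lem}

\begin{proof}
Let $E_0$ be the maximal totally real subfield of $E$. By weak approximation and Krasner's lemma, an \'etale $E_0$-algebra $L_0$ of degree $n$ can be prescribed at finitely many places $u$ of $E_0$. We put $L=L_0\otimes_{E_0}E$ and make the following choices, assigning the numbers $\lambda_w$ along the way.
\begin{enumerate}
\item At the infinite places, $L_0$ splits completely.
\item If $u\nmid p$ lies under a place where $D$ ramifies, then $L_{0,u}$ is a field.
\item If $u\mid p$ splits in $E$ as $v\bar v$, then $L_{0,u}$ is a product of fields of degrees $n_{v,\lambda}$, one for each distinct slope $\lambda$ of $\xi_v$. Such a factor gives places $w\mid v$ and $\bar w\mid\bar v$ of $L$. We put $\lambda_w=\lambda$ and $\lambda_{\bar w}=1-\lambda$.
\item If $u\mid p$ lies under a single place $v$, then $L_{0,u}$ is the product of $n_{v,1/2}$ copies of $E_{0,u}$ and of extensions of $E_v$ of degrees $n_{v,\lambda}$, one for each distinct slope $\lambda<1/2$ of $\xi_v$. A factor of the first kind gives one place $w$, with $L_w=E_v$, and we put $\lambda_w=1/2$. A factor of the second kind gives two places $w,\bar w$ of degree $n_{v,\lambda}$ over $v$, and we put $\lambda_w=\lambda$ and $\lambda_{\bar w}=1-\lambda$.
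\item For each partition of $n$ we pick a new rational prime that splits completely in $E$. At one place of $E_0$ above it, $L_0$ is unramified with residue degrees given by the partition. At the other places above it, $L_0$ splits completely.
\end{enumerate}
By (1) and the one-part partition in (5), $L_0$ is a totally real field, so $L$ is a CM-field. Property (a) holds by construction. Property (b) follows from (i), (ii) and the formula $\inv_w(D\otimes_EL)=[L_w:E_v]\,\inv_v(D)$. Here one uses that the places in (2) split in $E$, and that in (4) the degree $[E_v:\Q_p]$ is even and $\inv_v(D)=0$.

For an embedding $\tau$ of $E_0$, let $I_\tau$ be the set of its extensions to $L_0$. Consider the group of automorphisms of $\bar\Q$ that fix all embeddings of $E$ and all elements of $I_{\tau'}$ for $\tau'\ne\tau$. Frobenius elements at the primes in (5) show that its image in the symmetric group of $I_\tau$ meets every conjugacy class. No proper subgroup of a finite group does so. This proves (c).

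Finally, by finiteness of the class number there are $j>0$ and $a\in\O_L$, a unit outside $p$, with $\ord_w(a)=j\lambda_w$ for all $w\mid p$. As $\lambda_w+\lambda_{\bar w}=1$, we have $a\bar a=p^j\epsilon$ with a unit $\epsilon$ of $\O_{L_0}$. Take $\alpha=a^2/\epsilon$ and $q=p^{2j}$.
\end{proof}

\begin{lem}\label{rel}
Let $m_\iota$ be integers indexed by the embeddings $\iota:L\to\bar\Q$. If $\prod_\iota\iota(\alpha)^{m_\iota}$ is a root of unity, then $m_\iota-m_{\bar\iota}$ depends only on the restriction of $\iota$ to $E$. Moreover, $\Q(\alpha^j)=L$ for all $j>0$.
\end{lem}

\begin{proof}
Let $\iota\neq\iota'$ agree on $E$. Dividing the product by its image under the automorphism in Lemma \ref{weil}(c), we see that
$$\bigl(\iota(\alpha)/\iota'(\alpha)\bigr)^{(m_\iota-m_{\bar\iota})-(m_{\iota'}-m_{\bar\iota'})}$$
is a root of unity. If the exponent is not zero, then $E(\alpha^j)\ne L$ for some $j>0$, and so $\alpha^j\in E$. Then $\lambda_w$ depends only on the place of $E$ under $w$, which contradicts (iii).

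Now suppose that $\iota(\alpha^j)=\iota'(\alpha^j)$ for two arbitrary distinct embeddings. For the resulting relation, the difference $m_\kappa-m_{\bar\kappa}$ is positive exactly when $\kappa\in\{\iota,\bar\iota'\}$. Since $n\ge2$, the first assertion forces $n=2$, with $\iota$ and $\bar\iota'$ the two extensions of one embedding of $E$. Hence $\mathrm{N}_{L/E}(\alpha^j)=q^j$. By Lemma \ref{weil}(a), this gives $2\mu(\xi_v)=1$ for all $v$, which contradicts (iv).
\end{proof}

By Honda--Tate theory \cite{T} and Lemmas \ref{weil}(b) and \ref{rel}, a suitable power $A$ of the simple abelian variety over $\F_q$ attached to $\alpha$ satisfies
$$\End^0(A)=D\otimes_EL,\qquad 2\dim(A)=d[L:\Q].$$
By Lemma \ref{weil}(a), $\xi_v(A)=\xi_v$ for all places $v\mid p$ of $E$. A subalgebra $B$ of $D\otimes_EL$ that contains $D$ is the tensor product over $E$ of $D$ and its centralizer in $B$, and this centralizer is a field between $E$ and $L$. Thus
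\begin{equation}\label{max}
D\subset B\subset D\otimes_EL\quad\Longrightarrow\quad B=D\ \text{ or }\ B=D\otimes_EL .
\end{equation}

Let $k=\bar\F_p$, let $W=W(k)$, and extend the Frobenius $\sigma$ to $W[[t]]$ by $\sigma(t)=t^p$. By de Jong's theorem \cite[Main Theorem 1 and Sect. 2]{dJ}, the crystalline Dieudonn\'e functor is an anti-equivalence from $p$-divisible groups over $k[[t]]$ to Dieudonn\'e modules over $W[[t]]$. These are finite free modules with a topologically quasi-nilpotent connection and horizontal maps Frobenius and Verschiebung whose composites equal $p$. The functor is compatible with duality and base change. We deform $A$ by multiplying its Frobenius by a unipotent matrix, as in \cite[Sect. 7]{Faltings}.

\begin{lem}\label{deform}
There is an abelian scheme over $k[[t]]$ with special fiber $A_k$ whose generic fiber has polygons $\xi_v$ and has endomorphism algebra $D\subset\End^0(A)$.
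\end{lem}

\begin{proof}
Choose a positive involution $*$ of $D$, a polarization $\theta_0$ of $A$, and a $\Q$-basis $(x_i)$ of $D$ that is orthogonal for the form $\tr_{D/\Q}(xy^*)$. A positive multiple of
$$\sum_i\tr_{D/\Q}(x_ix_i^*)^{-1}\,x_i^t\,\theta_0\,x_i$$
is a polarization $\theta$ whose Rosati involution induces $*$ on $D$. It induces complex conjugation on the center $L$.

Let $(M,F,V)$ be the contravariant Dieudonn\'e module of $A_k$ and put $N=M[1/p]$. The polarization gives a nondegenerate alternating form $\psi$ on $N$ with $\psi(Fx,Fy)=p\,\sigma(\psi(x,y))$. On the algebra $\End(N)$ of $W[1/p]$-linear endomorphisms, let $*$ denote the adjoint and put $\varphi(x)=FxF^{-1}$. These two operations commute.

Fix $v$ such that $\xi_v$ is not isoclinic. Let $e_+$ be the projector onto the sum of the parts of largest slope in $N_v$ and in $N_{\bar v}$, where $v=\bar v$ is allowed. Define $e_-$ in the same way with the smallest slopes. Then $e_\pm\in L\otimes\Q_p$, $e_+e_-=0$ and $e_+^*=e_-$. Put
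$$\nn=\{x\in\End(N)\mid x\text{ commutes with }D,\ x=e_-xe_+\}.$$
The product of any two elements of $\nn$ is zero, and $\nn$ is stable under $*$ and $\varphi$. The isocrystal $(\nn,\varphi)$ is isoclinic of negative slope, namely the smallest slope of $\xi_v$ minus the largest.

We have $\nn\ne0$. Indeed, $\sigma$ permutes transitively the simple factors of the semisimple algebra $D_v\otimes_{\Q_p}W[1/p]$, so each of its simple modules occurs in both $e_+N_v$ and $e_-N_v$. Since $*$ is conjugate-linear on the $E$-vector space $\nn$, there is a nonzero $\nu\in\nn$ with $\nu^*=-\nu$. We scale it so that $\nu M\subset M$.

On $\mathcal M=M\otimes_WW[[t]]$ put
$$\Phi=(1+t\nu)(F\otimes\sigma),\qquad \nabla=d+\omega\,dt,\qquad
\omega=-\sum_{j\ge0}p^j\varphi^j(\nu)\,t^{p^j-1}.$$
The series $\omega$ is integral because $p\varphi(x)=FxV$. Extend $\varphi$ by $\varphi(t)=t^p$. As products in $\nn$ vanish, the horizontality of $\Phi$ amounts to the identity $\nu+\omega=pt^{p-1}\varphi(\omega)$, which holds. The Verschiebung is $(V\otimes1)(1-t\nu)$.

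The submodule $(M\cap e_-N)\otimes W[[t]]$ is stable under $\Phi$ and $\nabla$. On this submodule and on the quotient, $\Phi=F\otimes\sigma$ and $\nabla=d$. Hence $\nabla$ is topologically quasi-nilpotent, and $\mathcal M$ defines a deformation of the $p$-divisible group of $A_k$. An order of $D$ acts on it, since $\nu$ and $\omega$ commute with $D$. The same filtration shows that the generic polygons are again $\xi_{v'}$ at all places $v'\mid p$ of $E$.

Since $\nu^*=-\nu$ and $\omega^*=-\omega$, the form $\psi$ is horizontal and compatible with $\Phi$. Thus $\theta$ lifts as well. The Serre--Tate theorem \cite[Th. 1.2.1]{KatzST} and Grothendieck's algebraization theorem now give an abelian scheme $\mathcal X$ over $k[[t]]$ with an action of an order of $D$.

The group $\Gal(k((t)))$ acts trivially on the $\ell$-adic Tate module of the generic fiber. So all geometric endomorphisms of this fiber are defined over $k((t))$, and they extend to $\mathcal X$. By \eqref{max}, it remains to show that the action of $L$ does not lift to $\mathcal X$. If it did, then $e_+$ would lift to a horizontal endomorphism $u$ of $\mathcal M[1/p]$. The equation $du/dt=u\omega-\omega u$ with $u(0)=e_+$ has a unique solution in $\End(N)[[t]]$, namely
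$$u=e_++\sum_{j\ge0}\varphi^j(\nu)\,t^{p^j}.$$
Its coefficients are $p$-adically unbounded, because $\nu\ne0$ and $\varphi$ has negative slope on $\nn$. Therefore $u$ is not an endomorphism of $\mathcal M[1/p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}: sufficiency]
The abelian scheme of Lemma \ref{deform}, with the action of an order of $D$, descends to the spectrum $S$ of a normal finitely generated $\F_p$-subalgebra of $k[[t]]$. Let $X'$ be its generic fiber, so that $\End^0(X')=D$. Setting $t=0$ gives a closed point $s\in S$ with geometric fiber $A_k$. Let $S'\subset S$ be a dense open subset over which the polygons are $\xi_v$.

Fix $\ell\ne p$. Let $Z$ be the set of $u\in G_{\ell,X'}$ such that $\log u$ has the same characteristic polynomial as some $\Q_\ell$-multiple of $\log\alpha$ on $V_\ell(A)$. Since $\tr(\log\alpha)=\dim(A)\log q\ne0$, this multiple is determined by $\tr(\log u)$, and so $Z$ is closed. Since $n\ge2$, formula \eqref{tate} shows that the semisimple part of $\g_{\ell,X'}$ is nonzero. It contains non-nilpotent elements of trace zero, so $Z\ne G_{\ell,X'}$. By Chebotarev's theorem, there is a closed point $s'\in S'$ whose Frobenius elements lie outside $Z$.

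Choose an irreducible curve in $S$ through $s$ and $s'$ \cite[Sect. 6]{Mumford}. Let $K$ be its function field and $X$ the fiber at its generic point. This point lies in $S'$, so $\xi_v(X)=\xi_v$. Specialization at a place of $K$ above $s$ identifies $V_\ell(X)$ with $V_\ell(A)$, in such a way that $G_{\ell,X}$ contains a power of $\alpha$ and
$$D\subset\End^0(X)\subset D\otimes_EL.$$
If $\End^0(X)=D\otimes_EL$, then $\g_{\ell,X}\subset L_\ell$ is commutative, and so equals $\Q_\ell\log\alpha$ by Theorem \ref{crit}(i). This contradicts the choice of $s'$. Hence $\End^0(X)=D$ by \eqref{max}. By (iv) and Theorem \ref{crit}, $X$ has no homotheties.

Finally, let $\ell\ne p$ be arbitrary, and extend scalars to $\bar\Q_\ell$. The centralizer of $D$ in $\End(V_\ell(X))$ becomes a product of copies of $\mathrm{M}_n(\bar\Q_\ell)$, indexed by the embeddings $\tau$ of $E$. Let $\mathfrak s$ consist of those of its elements that have trace zero in each factor and are skew for the Weil pairing of a polarization. Then $\g^{ss}\subset\mathfrak s\cong\sL_n^{\oplus[E:\Q]/2}$, and
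$$\mathfrak t=\Bigl\{(z_\iota)\in L\otimes\bar\Q_\ell\ \Big|\ z_{\bar\iota}=-z_\iota,\ \sum_{\iota|_E=\tau}z_\iota=0\text{ for all }\tau\Bigr\}$$
is a Cartan subalgebra of $\mathfrak s$. By Lemma \ref{rel}, $\mathfrak t$ lies in the Lie algebra of the Zariski closure of the group generated by any positive power of $\alpha$. Hence $\mathfrak t$ normalizes $\g^{ss}$.

Derivations of $\g^{ss}$ are inner, so each element of $\mathfrak t$ is the sum of an element of $\g^{ss}$ and an element of $\mathfrak s$ that commutes with $\g^{ss}$. The latter element commutes with $\g_{\ell,X}$ and with $D$. By \eqref{tate} it lies in $\mathfrak s\cap(E\otimes\bar\Q_\ell)=0$. Thus $\mathfrak t\subset\g^{ss}$. A product of root systems of type $A$ has no proper closed subsystem of full rank, and so $\g^{ss}=\mathfrak s$.
\end{proof}

\begin{rem}
When $n\ge3$, condition (iv) is not needed for the construction. Hence, for even $g\ge4$ and an imaginary quadratic field $E$ in which $p$ splits, there are ordinary $g$-dimensional abelian varieties with endomorphism algebra $E$ both with and without homotheties. So the endomorphism algebra and the total Newton polygon do not suffice to decide the question.
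\end{rem}

\section{Newton polygons}\label{NP}

We say that a Newton polygon {\sl occurs} if it is the polygon of one of the varieties considered in Corollary \ref{list}. The following test shows that this does not depend on $p$.

\begin{prop}\label{poly}
A Newton polygon $\xi$ occurs if and only if there are an integer $r\ge2$ and a decomposition into nonempty Newton polygons
$$\xi=\sum_i(\eta_i+\eta_i^\vee)+\sum_j\zeta_j,\qquad\zeta_j=\zeta_j^\vee,$$
with the following properties.
\begin{itemize}
\item[(a)] For each summand $\theta$, the number $\hgt(\theta)/r$ is an integer that divides all multiplicities in $\theta$. This integer is even for the summands $\zeta_j$.
\item[(b)] Some summand is not isoclinic, and some $\eta_i$ has $\mu(\eta_i)\ne1/2$.
\end{itemize}
\end{prop}

\begin{proof}
If $\xi$ occurs, apply Theorem \ref{class} and put $r=nd$. The $\eta_i$ come from the pairs $v\ne\bar v$, and the $\zeta_j$ from the places $v=\bar v$.

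Conversely, by weak approximation there is a totally real field whose $p$-adic places have local degrees $\hgt(\eta_i)/r$ and $\hgt(\zeta_j)/2r$. It has a totally imaginary quadratic extension $E$ that is split at the places of the first kind and inert at those of the second kind. Apply Theorem \ref{class} with $D=E$ and $n=r$. The congruence in (ii) then says only that each slope times its multiplicity is an integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
(i) Here $n=g$. Condition (iv) of Theorem \ref{class} forces $p$ to split. It also excludes $g=2$, since the only non-isoclinic polygon of height $2$ is $\{0,1\}$. For $g\ge3$ take $\xi_v=\{0,\dots,0,1\}$.

(ii) Taking $r=\hgt(\eta)$ in Proposition \ref{poly}, we see that $\eta+\eta^\vee$ occurs whenever $\eta$ is not isoclinic and $\mu(\eta)\ne1/2$. A polygon with all slopes $1/2$ never occurs. For any other $\xi$ as in (ii), let $\eta$ consist of the slopes less than $1/2$ and half of the slopes equal to $1/2$. We are done unless $\eta=a\rho$, where $\rho$ is simple of slope less than $1/2$. If $a\ge3$, we use $(a-1)\rho+\rho^\vee$ in place of $\eta$.

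Let $a\le2$. In a decomposition as in Proposition \ref{poly}, a summand of mean slope different from $1/2$ is then isoclinic. There is room for a further, non-isoclinic summand only if $a=2$, and this summand must be $\zeta_1=\rho+\rho^\vee$. Condition (a) then requires $\hgt(\rho)$ to be even. Conversely, if $\hgt(\rho)$ is even, then $r=2$, $\eta_1=\rho$, $\zeta_1=\rho+\rho^\vee$ satisfy (a) and (b).

(iii) Suppose that a polygon of height $2g$ occurs and that the multiplicity of $1/2$ in it is $\equiv2\pmod4$. Each $\eta_i+\eta_i^\vee$ contributes a multiple of $4$ to this multiplicity. Each $\zeta_j$ contributes the even number $\hgt(\zeta_j)/r$ times an integer congruent to $r$ modulo $2$. Hence $r$ is odd and some $\zeta_j$ is present. Some $\eta_i$ is present too, so $g/r$ is an integer greater than $1$. Thus $g$ is neither a prime nor a power of $2$.

This applies when $f=g-1$. Conversely, let $g=re$ with $r\ge3$ odd and $e\ge2$. We obtain $f=g-1$ by taking $\zeta_1$ with slopes $0,1/2,1$ of multiplicities $r-1,2,r-1$, and $\eta_1,\dots,\eta_{e-1}$ of height $r$ and slope $0$.

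Together with (ii), this excludes every polygon with $g\le2$. It also excludes $f=0$ for $g=3,4$, where the possible sets of slopes are $\{\frac12\}$, $\{\frac13,\frac23\}$, $\{\frac14,\frac34\}$ and $\{\frac13,\frac12,\frac23\}$. The case $f=g\ge3$ is covered by (i). In the remaining cases we use $\eta+\eta^\vee$. For $1\le f\le g-2$, let $\eta$ have slopes $0$ and $1/(g-f)$ with multiplicities $f$ and $g-f$. For $f=0$ and $g\ge5$, let $\eta$ have slopes $1/2$ and $1/(g-2)$ with multiplicities $2$ and $g-2$.
\end{proof}

\section{Pullbacks of modular curves}\label{MC}

To prove Theorem \ref{every} we construct a family of abelian varieties over an open subset of an affine space over $\F_p$. The slopes are controlled by a phenomenon found by Hecke \cite{Hecke}: two complex conjugate representations of $\PSL_2(\F_m)$ occur with different multiplicities in the differentials on the modular curve of level $m$. The monodromy is computed by Katz's method of moments \cite{KatzM}.

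Let $m,p,g$ be as in Theorem \ref{every}, and keep the notation $k=\bar\F_p$, $W=W(k)$. Put
$$E=\Q(\sqrt{-m}),\qquad G=\PSL_2(\F_m),\qquad h=(m-1)/2.$$
The group $G$ has two complex conjugate irreducible characters $\chi\ne\bar\chi$ of degree $h$, with field of values $E$ \cite[Sect. 5.2]{FH}. On elements of order $m$ their values are $(-1\pm\sqrt{-m})/2$. On elements of orders $2$ and $3$ the values are $1$ and $-1$ if $m\equiv11\pmod{24}$, and they are $-1$ and $0$ if $m=7$.

Let $c$ be the sum of the codimensions of the fixed spaces, in the representation $\chi$, of elements of orders $2$, $3$ and $m$. For $m=7$ we get $c=2+2+3=7$. Otherwise $h\equiv5\pmod{12}$ and
$$c=\frac{h-1}2+\frac{2h+2}3+h=\frac{13h+1}6 .$$
In both cases $c$ is prime to $2h$, and $2h(c-1)+2c(c+2)\le4m^2$. Choosing $0\le\gamma<c$ with $2h\gamma\equiv g\pmod c$, we may therefore write
\begin{equation}\label{dim}
g=2h\gamma+(N-1)c,\qquad N\ge2\gamma+7 .
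\end{equation}

The simple factor of $\Q[G]$ attached to $\chi$ is $\mathrm{M}_h(E)$, because its Schur index divides the dimensions $(h\pm1)/2$ of the eigenspaces of an involution. Fix a primitive idempotent $\varepsilon$ in this factor. For a smooth projective curve $C'$ with an action of $G$, let $J^\varepsilon(C')$ be the isogeny factor of its jacobian that is cut out by $\varepsilon$. It carries an action of $E$.

Since $p$ splits in $E$, it is a nonzero square modulo $m$. Hence the projective Galois representation on the $m$-torsion of an elliptic curve over $\F_p(j)$ with invariant $j$ takes values in $G$. By Igusa's theorems \cite{Igusa} (see also \cite{KM}), it defines a geometrically connected $G$-cover $j:C\to\P^1$ over $\F_p$. Over $k$ this is the modular curve of full level $m$, and it lifts, together with $j$ and the action of $G$, to a smooth projective curve over $W$. In characteristic zero the cover is branched over $1728,0,\infty$, with inertia groups of orders $2,3,m$.

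Choose a smooth projective geometrically connected curve $Y$ of genus $\gamma$ over $\F_p$. Since $2\gamma+1\le p^{(N-1)/2}(\sqrt p-1)$, it has a closed point $P$ of degree $N$ \cite[Cor. 5.2.10]{Sti}. In the affine space attached to $H^0(Y,\O(P))$, let $U$ be the open set of functions $f$ that have polar divisor $P$ and are \'etale over $0$ and $1728$. It is nonempty: $|P|$ has no base points, a function with simple poles is separable, and we may add a general constant to it. For $f\in U$ put
$$C_f=Y\times_{f,\P^1,j}C .$$
The maps $f$ and $j$ have disjoint branch loci. Therefore $C_f$ is smooth, and it is geometrically connected because $j$ is Galois and $\P^1_k$ is simply connected. Let $X_f$ be the quotient of $J^\varepsilon(C_f)$ by the image of $J^\varepsilon(C)$. After an isogeny and after shrinking $U$, the $X_f$ form an abelian scheme over $U$ with an action of $\O_E$.

\begin{lem}\label{sign}
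Each $X_f$ has dimension $g$, and $\mu_v(X_f)\ne1/2$ for the two places $v\mid p$ of $E$.
\end{lem}

\begin{proof}
These invariants are constant on $U$, so we may assume that $f\in U(k)$. Lift $Y_k$ and the points of $P$ to $W$. Since $H^1(Y,\O(P))=0$, the function $f$ lifts too, and the lift is \'etale over $0,1728,\infty$. The fiber product with the lifted modular curve is flat over $W$ with smooth special fiber. It is therefore a smooth lift of $C_f$.

Thus $X_f$ lifts, up to an $E$-linear isogeny, to an abelian scheme over $W$ with an action of $\O_E$. Its Lie algebra is a module over $\O_E\otimes W=W\times W$, and the ranks of the two summands are the dimensions of the two groups $(X_f)_v$. We compute these ranks in characteristic zero.

Consider a connected $G$-cover of a curve of genus $\gamma'$. By the Chevalley--Weil formula \cite{CW}, the multiplicity of $\chi$ in its space of regular differentials is $h(\gamma'-1)$ plus a sum of terms attached to the branch points. Each term depends only on the local monodromy, and the terms for $\chi$ and $\bar\chi$ add up to the codimension of the fixed space of inertia.

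For the modular curve, the multiplicities of $\chi$ and $\bar\chi$ are therefore $c_1-h$ and $c_2-h$, where $c_1,c_2$ are integers with $c_1+c_2=c$. For its pullback to the lift of $Y$ every branch point is repeated $N$ times, so the multiplicities are $h(\gamma-1)+Nc_i$. Subtracting, we find that the two ranks are
$$h\gamma+(N-1)c_1,\qquad h\gamma+(N-1)c_2 .$$
Their sum is $g$ by \eqref{dim}. They are different because $c$ is odd. Both groups $(X_f)_v$ have height $g$, and the lemma follows.
\end{proof}

Fix $\ell\ne p$ and an isomorphism $\bar\Q_\ell\cong\C$. The action of $E$ splits the lisse sheaf on $U$ with stalks $H^1(X_f,\bar\Q_\ell)$ into two summands of rank $g$. They are pure of weight $1$ and, by Poincar\'e duality on $C_f$ and $C$, geometrically dual to each other. Let $\mathcal H$ be one of them.

We need the following theorem of Guralnick and Tiep \cite[Th. 1.4]{GT}. Let $V$ be a complex vector space of dimension at least $5$, and $H\subset\GL(V)$ a Zariski closed subgroup with reductive identity component. If the space of $H$-invariants in $V^{\otimes4}\otimes(V^*)^{\otimes4}$ has dimension at most $24$, which is its dimension for $\GL(V)$, then $H$ contains $\SL(V)$.

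\begin{lem}\label{mono}
The geometric monodromy group of $\mathcal H$ contains $\SL_g$.
\end{lem}

\begin{proof}
Let $V_\chi$ be the representation with character $\chi$, and let $\mathcal F=(j_*\bar\Q_\ell\otimes V_\chi)^G$ be the corresponding sheaf on $\P^1$. For $x\in\P^1(\F_q)$ let $T(x)$ be the trace of Frobenius on $\mathcal F_x$, so that $|T(x)|\le h$. All estimates below are for $q\to\infty$ through powers of $p$. Since $\chi$ is irreducible and not real, Chebotarev's theorem for $C\to\P^1$ gives
\begin{equation}\label{cheb}
\sum_xT(x)=O(\sqrt q),\quad \sum_xT(x)^2=O(\sqrt q),\quad \sum_x|T(x)|^2=q+O(\sqrt q).
\end{equation}

For $f\in U(\F_q)$ we have $H^i(Y_k,f^*\mathcal F)=(H^i((C_f)_k,\bar\Q_\ell)\otimes V_\chi)^G$, and this vanishes for $i\ne1$. The same holds for $\mathcal F$ and $C$. After interchanging $\chi$ and $\bar\chi$ if necessary, the trace formula gives
$$\tr(\Fr_f\mid\mathcal H)=-\sum_{y\in Y(\F_q)}T(f(y))+\sum_{x\in\P^1(\F_q)}T(x).$$
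Let $T_0=O(q^{-1/2})$ be the mean of $T$ on $\F_q$. For $y\in Y(\F_q)$ outside $P$, put $Z_y(f)=T(f(y))-T_0$. There are $q+O(\sqrt q)$ such points, so
\begin{equation}\label{trace}
\tr(\Fr_f\mid\mathcal H)=-\sum_yZ_y(f)+O(1).
\end{equation}

Now let $f$ be uniformly distributed in the whole space $H^0(Y,\O(P))\otimes\F_q$. Since $N-8>2\gamma-2$, the Riemann--Roch theorem shows that the values of $f$ at any eight distinct points $y$ are independent and uniformly distributed in $\F_q$. The variables $Z_y$ are bounded and have mean zero. By \eqref{cheb}, the mean of $|Z_y|^2$ is $1+o(1)$ and the mean of $Z_y^2$ is $o(1)$.

Expand the mean of $|\sum_yZ_y|^8$. A term in which some point appears exactly once vanishes. The terms with at most three distinct points contribute $O(q^3)$. In the other terms the eight factors fall into four pairs. Each of the $24$ pairings in which every pair consists of a $Z$ and a $\bar Z$ contributes $(1+o(1))q^4$, and the remaining pairings contribute $o(q^4)$. So the mean is $(24+o(1))q^4$. Discarding the nonnegative contribution of the functions outside $U$ and using \eqref{trace}, we obtain
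$$\limsup_{q\to\infty}\ q^{-\dim U-4}\sum_{f\in U(\F_q)}|\tr(\Fr_f\mid\mathcal H)|^8\le24 .$$

By Deligne's theorems \cite[3.3.1 and 3.4.1]{Deligne}, $\mathcal H$ is geometrically semisimple, and only the top compactly supported cohomology of the weight zero sheaf $\mathcal H^{\otimes4}\otimes(\mathcal H^\vee)^{\otimes4}$ contributes to this upper limit. The normalized Frobenius eigenvalues on this cohomology have absolute value $1$, so the upper limit is its dimension. This is the dimension of the space of geometric invariants of the sheaf. The theorem of Guralnick and Tiep now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
We use Serre's specialization argument \cite[Sect. 10.6]{SerreMW}. Let $\Gamma$ be the image of $\pi_1(U_K)$ acting on the Tate module of the family. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. The field $K$ is Hilbertian \cite[Ch. 13]{FJ} and $U$ is open in an affine space. Hence there is $f\in U(K)$ such that $\Gal(K)$ maps onto the Frattini quotient of $\Gamma$, and therefore onto $\Gamma$. Put $X=X_f$.

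The group $\Gamma$ contains the image of the geometric fundamental group of $U$. By Lemma \ref{mono}, the Zariski closure over $\bar\Q_\ell$ of each open subgroup of $G_{\ell,X}$ contains $\SL_g$, acting by the sum of the standard representation and its dual. These two representations are irreducible and non-isomorphic, as $g\ge3$. Thus $\dim_\Q\End^0(X)\le2$, and so $\End^0(X)=E$. By Lemma \ref{sign} and Theorem \ref{crit}, $X$ has no homotheties.
\end{proof}

\begin{ex}\label{cubic}
Let $p\equiv1\pmod3$ and $g\ge3$. Choose $d_2\in\{0,1,2\}$ so that $3$ divides $g+2+d_2$, and put $d_1=g+2-d_2$. Consider the curves
$$y^3=f_1(x)f_2(x)^2,$$
where $f_i$ is monic of degree $d_i$ and $f_1f_2$ has no multiple roots. They have genus $g$ and are parametrized by an open subset of an affine space over $\F_p$. The ring $\Z[\zeta_3]$ acts on their jacobians, and its two eigenspaces in the Lie algebra have dimensions
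$$\frac{2d_1+d_2}3-1,\qquad\frac{d_1+2d_2}3-1 .$$
These are different, since $d_1\ge3>d_2$.

The family dominates an irreducible component of the moduli space of cyclic triple covers of the line. Achter and Pries \cite{AP} proved that, for $g\ge3$ and $\ell\nmid6p$, the geometric $\ell$-adic monodromy group of every such component contains the special unitary group. So the proof of Theorem \ref{every} applies. Over every global field of characteristic $p$ we obtain a $g$-dimensional jacobian without homotheties whose endomorphism algebra is $\Q(\sqrt{-3})$. By Corollary \ref{list}, the range $g\ge3$ is the largest possible for varieties that are not of CM-type. For $g=7$ and $p\equiv1\pmod{24}$, an explicit curve of this kind over $\F_p(t)$ is given in \cite[Ex. 4.3]{Zarhin}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AP} J. Achter, R. Pries, {\em The integral monodromy of hyperelliptic and trielliptic curves}. Math. Ann. {\bf 338} (2007), 187--206.

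\bibitem{BP1} F. Baril Boudreau, S. Petersen, {\em Abelian varieties with homotheties}. arXiv:2611.22466.

\bibitem{BP2} F. Baril Boudreau, S. Petersen, {\em On certain central elements in the monodromy of compatible systems in positive characteristic}. arXiv:2612.09552.

\bibitem{Bogomolov} F. A. Bogomolov, {\em Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}. C. R. Acad. Sci. Paris S\'er. A-B {\bf 290} (1980), A701--A703.

\bibitem{BJ} M. Broe, R. Jiang, {\em The Tate conjecture for abelian fourfolds}. arXiv:2611.30237.

\bibitem{CW} C. Chevalley, A. Weil, {\em \"Uber das Verhalten der Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers}. Abh. Math. Sem. Hamburg {\bf 10} (1934), 358--361.

\bibitem{Deligne} P. Deligne, {\em La conjecture de Weil. II}. Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem{Faltings} G. Faltings, {\em Integral crystalline cohomology over very ramified valuation rings}. J. Amer. Math. Soc. {\bf 12} (1999), 117--144.

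\bibitem{FJ} M. Fried, M. Jarden, Field arithmetic, 3rd edition, Springer, 2008.

\bibitem{FH} W. Fulton, J. Harris, Representation theory. A first course, Springer, 1991.

\bibitem{GT} R. M. Guralnick, P. H. Tiep, {\em Decompositions of small tensor powers and Larsen's conjecture}. Represent. Theory {\bf 9} (2005), 138--208.

\bibitem{Hecke} E. Hecke, {\em \"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen}. Abh. Math. Sem. Hamburg {\bf 6} (1928), 235--257.

\bibitem{Igusa} J. Igusa, {\em Fibre systems of Jacobian varieties. III}; {\em Kroneckerian model of fields of elliptic modular functions}. Amer. J. Math. {\bf 81} (1959), 453--476; 561--577.

\bibitem{dJ} A. J. de Jong, {\em Crystalline Dieudonn\'e module theory via formal and rigid geometry}. Publ. Math. IH\'ES {\bf 82} (1995), 5--96.

\bibitem{KatzS} N. M. Katz, {\em Slope filtration of $F$-crystals}. Ast\'erisque {\bf 63} (1979), 113--163.

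\bibitem{KatzST} N. M. Katz, {\em Serre--Tate local moduli}. Springer Lecture Notes in Math. {\bf 868} (1981), 138--202.

\bibitem{KatzM} N. M. Katz, Moments, monodromy, and perversity. Ann. of Math. Studies {\bf 159}, Princeton University Press, 2005.

\bibitem{KM} N. M. Katz, B. Mazur, Arithmetic moduli of elliptic curves. Ann. of Math. Studies {\bf 108}, Princeton University Press, 1985.

\bibitem{LO} H. W. Lenstra, F. Oort, {\em Simple abelian varieties having a prescribed formal isogeny type}. J. Pure Appl. Algebra {\bf 4} (1974), 47--53.

\bibitem{Mumford} D. Mumford, Abelian varieties, 2nd edition, Oxford University Press, 1974.

\bibitem{Oort} F. Oort, {\em The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field}. J. Pure Appl. Algebra {\bf 3} (1973), 399--408.

\bibitem{OP} F. Oort, M. van der Put, {\em A construction of an abelian variety with a given endomorphism algebra}. Compositio Math. {\bf 67} (1988), 103--120.

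\bibitem{SerreMW} J.-P. Serre, Lectures on the Mordell--Weil theorem, 3rd edition, Vieweg, 1997.

\bibitem{Sti} H. Stichtenoth, Algebraic function fields and codes, 2nd edition, Springer, 2009.

\bibitem{Taf} S. Tafazolian, {\em Simple abelian varieties with prescribed endomorphism ratio}. arXiv:2611.20040.

\bibitem{TateInv} J. Tate, {\em Endomorphisms of abelian varieties over finite fields}. Invent. Math. {\bf 2} (1966), 134--144.

\bibitem{T} J. Tate, {\em Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}. S\'eminaire Bourbaki {\bf 352}, Springer Lecture Notes in Math. {\bf 179} (1971), 95--110.

\bibitem{ZarhinT} Yu. G. Zarhin, {\em Torsion of abelian varieties in finite characteristic}. Mat. Zametki {\bf 22} (1977), 3--11.

\bibitem{Zarhin} Yu. G. Zarhin, {\em Abelian varieties without homotheties}. Math. Res. Lett. {\bf 14} (2007), 157--164; arXiv:math/0606422.

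\bibitem{ZarhinF} Yu. G. Zarhin, {\em Abelian varieties over fields of finite characteristic}. Cent. Eur. J. Math. {\bf 12} (2014), 659--674; arXiv:1301.5594.

\end{thebibliography}
\end{document}
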